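\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[all]{xy}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Kdim}{Kdim}

\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
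\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\mbox{\rm -Mod}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Serre quotients and equivariant prime ideals]{Serre quotients and equivariant prime ideals in representation stability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family of categories which includes $\FI_G$, $\FI_r$ and the category governing symmetric modules over infinite polynomial rings, we classify the prime ideals and identify all layers of the associated Serre filtration, over any commutative noetherian ring. We deduce a classification of the indecomposable injective modules, and of the symmetric prime ideals in any finite number of rows of variables. We also solve Ganapathy's problem of finding the $\GL$-spectrum of $\Sym(V^{\oplus r})$ in positive characteristic, and show that this algebra has equivariant Krull dimension $\omega r$.
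\end{abstract}

\maketitle

\section{Introduction}

In \cite{glx}, Gan, Li and Xi used the Nakayama functor to obtain, over a field of characteristic zero, an equivalence
\begin{equation*}
\C\mbox{-mod}/\C\mbox{-fdmod} \xrightarrow{\quad\sim\quad} \C\mbox{-fdmod}
\end{equation*}
for $\C=\FI_G$ and $\C=\VI_q$; the case of $\FI$ is due to Sam and Snowden \cite{ss1}. Such a theorem takes a module category apart into Serre quotients and identifies each piece with something elementary. One would like to do the same for the ring
\begin{equation*}
R=\Bbbk[x_{ij} : 1\leqslant i\leqslant r,\ j\geqslant 1],
\end{equation*}
with the infinite symmetric group $\fS$ or the infinite general linear group acting on the index $j$. Cohen \cite{cohen} proved that $R$ is noetherian up to symmetry. However, the self-injectivity on which \cite{glx} relies fails in general. Moreover, there are now infinitely many Serre quotients to consider, one for each equivariant prime ideal, and these ideals need not be radical. So there are two questions: what are the primes, and what is the Serre quotient at each of them?

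To our knowledge, the answers were available only in the following cases. For the symmetric group, Nagpal and Snowden \cite{ns} classified the primes when $r=1$ and $\Bbbk=\mathbb{C}$. With Yu \cite{nsy}, they began the module theory by treating the quotients of this ring by a power of each variable. For $r>1$, the reduced situation was studied by Kummer and Riener \cite{kr}. For the general linear group, Sam and Snowden \cite{ss2} settled both questions in characteristic zero, and Ganapathy \cite{ga2} treated $r=1$ in characteristic $p$. He points out in \cite{ga3} that for general $r$ even the primes are unknown in characteristic $p$.

This paper answers the first question for all $r$ and in every characteristic, and answers the second one layer by layer. We start from an algebra $B$ and a $B$-module $E$ satisfying mild finiteness conditions. They define a linear category $\C$, which specializes to $\FI_G$, to $\FI_r$, and to the category whose modules are the $\FI$-modules over $R$. We prove that the prime ideals $\q$ of $\C$ correspond to the quotient modules $C$ of $K\otimes E$, where $K$ is a field of definition (Theorem \ref{primes}). For each $\q$, the category $\M_\q$ of modules killed by $\q$ is filtered by a degree, starting with the torsion modules in degree $-1$. Our main result, Theorem \ref{main theorem}, gives for every $d\geqslant 0$ a diagram
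\begin{equation*}
\xymatrix{
\M_\q^{\leqslant d} \ar[rr]<.5ex>^-{\Phi_d} \ar[d]_{\rm loc} && \big((K\otimes B)^{\otimes d}\rtimes \fS_d\big)\Mod \ar[ll]<.5ex>^-{I_d} \\
\M_\q^{\leqslant d}/\M_\q^{\leqslant d-1} \ar[rru]_{\sim}
}
\end{equation*}
in which $I_d$ is an explicit induction functor. Thus the layers at every prime look like the layers of the category of torsion modules, after a change of field. This is the form in which the phenomenon of \cite{glx} persists. It follows that every finitely generated module has a finite filtration by submodules of the modules $I_d(N)$, and we obtain a list of all indecomposable injective modules.

There are two applications.
\begin{enumerate}
\item The $\fS$-primes of $R$ are classified by a nonempty closed subscheme $Z$ of affine $r$-space over a field, together with finitely many points outside $Z$ (Theorem \ref{symmetric primes}). Affine space may be replaced by any affine scheme of finite type.
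\item In characteristic $p$, the $\GL$-primes of $R$ are the points of a disjoint union of partial flag varieties (Theorem \ref{gl primes}). The layers are categories of homogeneous polynomial functors (Theorem \ref{gl layers}), and the equivariant Krull dimension of $R$ is the ordinal $\omega r$ (Theorem \ref{gl dimension}). In characteristic zero this dimension is $\binom{r+1}{2}$ by \cite{ss2}.
\end{enumerate}
We do not describe the extensions between different layers, and we compute the Krull dimension only in the second application.

Let us explain the method. The elements that one wants to invert modulo $\q$ are often nilpotent. Instead of taking powers of such an element $h$, we multiply by infinitely many copies of $h$ in disjoint sets of variables. A pair $(a,h)$ with $a\otimes h=h\otimes a$ then acts as a scalar $a/h$, and these scalars form the field $K$. This is a version of Martindale's extended centroid \cite{martindale}, and the proof of Lemma \ref{independence} adapts the shortest-relation argument from that theory. The lemma says that different sets of variables become independent over $K$, much as in de Finetti's theorem. It yields the classification of primes, and it makes the derivative functor exact modulo torsion. This exactness replaces self-injectivity. The passage from there to the equivalence follows the pattern used by Djament and Vespa \cite{dv} for $\FI$.

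Section \ref{preliminaries} introduces $\C$ and its standard modules, and Section \ref{main result} contains the general theorems. The two applications occupy Sections \ref{symmetric} and \ref{gl}.

\section{Preliminaries} \label{preliminaries}

\subsection{Notations}
Let $\Bbbk$ be a commutative noetherian ring. \textbf{Throughout, $B$ is a $\Bbbk$-algebra which is a finitely generated module over a central subalgebra $B_0$ of finite type, and $E$ is a finitely generated left $B$-module.} For a field $L$ over $\Bbbk$, put $B_L=L\otimes B$ and $E_L=L\otimes E$. Tensor powers of $L$-vector spaces are taken over $L$. We write $[n]=\{1,\ldots,n\}$.

Let $\C=\C(B,E)$ be the $\Bbbk$-linear category whose objects are the finite sets, with
\begin{equation*}
\C(S,S')=\bigoplus_{\iota\colon S\hookrightarrow S'} B^{\otimes \iota(S)}\otimes E^{\otimes (S'\setminus \iota(S))}.
\end{equation*}
Composition uses the product of $B$ and its action on $E$. A $\C$-module $M$ therefore consists of $B^{\otimes S}$-modules $M(S)$, functorial for bijections, and products
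\begin{equation*}
E^{\otimes U}\otimes M(S)\to M(U\sqcup S),\qquad f\otimes v\mapsto fv,
\end{equation*}
which are unital, associative, compatible with bijections, and $B^{\otimes(U\sqcup S)}$-linear.

If $B=\Bbbk G$ and $E$ is the trivial module, these are the $\FI_G$-modules. If $B=\Bbbk$ and $E=\Bbbk^r$, they are the $\FI_r$-modules. If $B=E$ is commutative, they are the $\FI$-modules over the $\FI$-algebra $S\mapsto B^{\otimes S}$ in the sense of \cite{nr}.

We call the elements of $S$ \emph{slots}. For $f\in E^{\otimes n}$, the notation $f^U$ means that $f$ is placed in a copy $U$ of $[n]$, and $e^t$ means that $e\in E$ is placed in the slot $t$. Different copies are always disjoint. Note that multiplications in disjoint sets of slots commute.

\begin{lemma} \label{noetherian}
Every finitely generated $\C$-module is noetherian.
\end{lemma}
\begin{proof}
For commutative $B=E$ this is the extension of Cohen's theorem proved by Nagel and R\"omer \cite[Section 6]{nr}. In general, a finitely generated module $M$ remains finitely generated over $\C(B_0,E)$, so we may assume $B=B_0$. Let $B'=B\oplus E$ with $E^2=0$, and put
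\begin{equation*}
M'(S)=\bigoplus_{D\subseteq S} M(D)\otimes B^{\otimes(S\setminus D)}.
\end{equation*}
Let $e\in E$ act in the slot $s$ by zero if $s\in D$, and by $v\otimes b^s\mapsto (be)^s v$ otherwise. With transition maps that insert $1$, this makes $M'$ a finitely generated $\C(B',B')$-module. A submodule $N\subseteq M$ is recovered from the image of $N'\to M'$ by taking the summands with $D=S$. Hence $M$ is noetherian.
\end{proof}

\subsection{Prime ideals}
Let $T=\C(\emptyset,-)$, so that $T(S)=E^{\otimes S}$. An \emph{ideal} is a submodule of $T$. For an element $v$ of a module, $\ann(v)=\{f: fv=0\}$ is an ideal.

\begin{definition}
A proper ideal $\q$ is \emph{prime} if, for $f\in T(U)$ and $g\in T(U')$, the condition $fg\in\q(U\sqcup U')$ implies $f\in\q$ or $g\in \q$.
\end{definition}

\begin{lemma} \label{associated}
Every nonzero module has a nonzero cyclic submodule in which all nonzero elements have the same annihilator, and this annihilator is prime.
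\end{lemma}
\begin{proof}
By Lemma \ref{noetherian}, we can choose $v\neq 0$ with $\q=\ann(v)$ maximal. The submodule generated by $v$ is killed by $\q$, so all its nonzero elements have annihilator $\q$. In particular $\ann(gv)=\q$ for $g\notin\q$, which says that $\q$ is prime.
\end{proof}

Consider pairs $(L,C)$, where $L$ is a field over $\Bbbk$ and $C$ is a quotient of the $B_L$-module $E_L$. Identify two pairs if they become the same quotient over a common extension field, and let $\Quot(E)$ be the resulting set. A pair defines a $\C$-module $T_C$ with $T_C(S)=C^{\otimes S}$. A tensor product of nonzero vectors is nonzero, so
\begin{equation*}
\q_C=\ker(T\to T_C)
\end{equation*}
is prime. It depends only on the class of $(L,C)$ in $\Quot(E)$.

\subsection{Derivatives and standard modules}
For a finite set $D$, define
\begin{equation*}
\Delta^D M(S)=M(D\sqcup S)\Big/\sum_{t\in D}E^t\cdot M\big((D\setminus\{t\})\sqcup S\big).
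\end{equation*}
Write $\Delta^d=\Delta^{[d]}$ and $\Delta=\Delta^1$; then $\Delta^{d+1}=\Delta\Delta^d$. The algebra $B^{\otimes d}\rtimes\fS_d$ acts on $\Delta^dM$ by $\C$-module endomorphisms. If $M$ is generated on sets of size at most $d$, then $\Delta^{d+1}M=0$.

Given $(L,C)$, put $\Lambda_{d,L}=B_L^{\otimes d}\rtimes\fS_d$. A $\Lambda_{d,L}$-module $N$ determines a $B_L^{\otimes D}$-module $N(D)$ for every set $D$ of size $d$. The associated \emph{standard module} is
\begin{equation*}
I_d(N)(S)=\bigoplus_{D\subseteq S,\ |D|=d} N(D)\otimes_L C^{\otimes(S\setminus D)},
\end{equation*}
where an element of $E$ acts by inserting its image in $C$ in the new slot. In particular $I_0(W)=W\otimes_L T_C$ for a vector space $W$. Since $E$ spans $C$ over $L$, we have
\begin{equation} \label{derivative of standard}
\Delta^d I_d(N)=I_0(N),\qquad \Delta^{d+1}I_d(N)=0.
\end{equation}

\section{Main result} \label{main result}

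\subsection{A localization functor}
Fix a prime $\q$. Put $A=T/\q$, and let $\M_\q$ be the category of modules killed by $\q$. An element of such a module is \emph{torsion} if it is killed by a nonzero element of $A$. Since $\q$ is prime, the torsion elements form a submodule with torsion-free quotient.

Choose a family of nonzero elements $h_j\in A([n_j])$, $j\in J$, in which every nonzero element of every $A([n])$ occurs infinitely often. Choose disjoint copies $U_j$ of $[n_j]$. For a finite set $F\subseteq J$, let $U_F=\bigsqcup_{j\in F}U_j$ and $h_F=\prod_{j\in F}h_j^{U_j}$. For $M$ in $\M_\q$, define
\begin{equation*}
\wh M(S)=\varinjlim_F M(U_F\sqcup S),
\end{equation*}
where the transition map for $F\subseteq F'$ is multiplication by $h_{F'\setminus F}$. This is again a module in $\M_\q$. We denote the class of $v\in M(U_F\sqcup S)$ by $v/h_F$.

The group $\Pi$ of permutations $\pi$ of $J$ with $h_{\pi(j)}=h_j$ for all $j$ acts on $\wh M$ by permuting the sets $U_j$. Let $\wt M$ be the submodule of invariants. It contains the image of the canonical map $M\to\wh M$.

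\begin{lemma} \label{localization}
(1) The functor $M\mapsto\wh M$ is exact, $\wh M$ is torsion-free, and $\wh M=0$ if and only if $M$ is torsion.

(2) The map $M\to\wt M$ has torsion kernel and cokernel.
\end{lemma}
\begin{proof}
Directed colimits are exact. By the choice of the $h_j$, one has $v/h_F=0$ if and only if $v$ is torsion. This gives (1) and the claim about the kernel.

Let $w=v/h_F$ be invariant. Choose $\pi\in\Pi$ with $\pi F\cap F=\emptyset$, and write $h=h_F$, $U=U_F$, $U'=U_{\pi F}$. The equality $w=\pi w$ says that $h^{U'}v^U-h^Uv^{U'}$ is torsion. Now regard $U'$ as an arbitrary new copy of $U$. Then $h^{U'}w=h^Uv^{U'}/h_F$ is the image of the element $v^{U'}$ of $M$. Thus the cokernel is torsion.
\end{proof}

A \emph{ratio} is a pair $a,h\in A([n])$ with $h\neq 0$ and $a^Uh^{U'}=h^Ua^{U'}$. It defines an endomorphism $\kappa=a/h$ of $\wh M$ by
\begin{equation*}
\kappa(v/h_F)=a^{U_j}v/h_{F\cup\{j\}},\qquad\text{where } j\notin F \text{ and } h_j=h.
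\end{equation*}
The defining identity shows that the choice of $j$ does not matter, so $\kappa$ is well defined. It is natural in $M$, it commutes with $\Pi$, and it satisfies
\begin{equation} \label{ratio}
h\cdot\kappa w=a\cdot w\qquad\text{for all } w\in\wh M.
\end{equation}
As $\wh M$ is torsion-free, \eqref{ratio} determines $\kappa$. Let $K$ be the set of natural endomorphisms of the functor $M\mapsto\wh M$ obtained in this way.

\begin{lemma}
The set $K$ is a field over $\Bbbk$.
\end{lemma}
\begin{proof}
Let $\kappa=a/h$ and $\kappa'=a'/h'$. Then $(ah'+ha',hh')$ and $(aa',hh')$ are ratios. By \eqref{ratio}, the first one gives $\kappa+\kappa'$, and the second one gives both $\kappa\kappa'$ and $\kappa'\kappa$. If $\kappa\neq0$, then $a\neq 0$, and $h/a$ is inverse to $\kappa$. The ratios $(\lambda,1)$ with $n=0$ give the scalars from $\Bbbk$. Finally, $1\neq0$ because $\wh A\neq 0$.
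\end{proof}

Finitely many elements of $K$ always have a common denominator. Let $H\subseteq E_K$ be the set of elements whose multiplication, in a new slot, is zero on every $\wh M$. This is a $B_K$-submodule, and we put
\begin{equation*}
C=E_K/H.
\end{equation*}
From \eqref{ratio} and the inclusion $A\subseteq\wh A$, we get
\begin{equation} \label{H}
\sum_i (a_i/h)\otimes e_i\in H\quad\Longleftrightarrow\quad \sum_i a_ie_i=0 \text{ in } A.
\end{equation}
For $e_1,\ldots,e_s\in E$, write $\det(e_1,\ldots,e_s)=\sum_{\sigma}\sgn(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(s)}\in E^{\otimes s}$.

\begin{lemma} \label{independence}
(1) If $e_1,\ldots,e_s\in E$ are linearly independent in $C$, then $\det(e_1,\ldots,e_s)\notin\q$.

(2) For $M$ in $\M_\q$, the multiplication map $C\otimes_K\wh M(S)\to\wh M(\{t\}\sqcup S)$ is injective.
\end{lemma}
\begin{proof}
(1) We claim that there is no relation $\sum_i a_i^Ue_i^t=0$ in $A$ with the $a_i$ not all zero. Otherwise take one with as few nonzero coefficients as possible, say with $a_1\neq0$. Multiply it by $a_1^{U'}$, and subtract the same equation with $U$ and $U'$ interchanged. This gives
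\begin{equation*}
\sum_{i\geqslant2}\big(a_i^Ua_1^{U'}-a_1^Ua_i^{U'}\big)e_i^t=0.
\end{equation*}
By minimality all these coefficients vanish, so each $(a_i,a_1)$ is a ratio. By \eqref{H}, we have $\sum_i(a_i/a_1)e_i=0$ in $C$, contrary to independence. This proves the claim. Now (1) follows by induction on $s$, upon expanding the determinant along its last slot.

(2) Write an element of the kernel as $\sum_{i=1}^s e_i\otimes w_i$, with $e_i\in E$ independent in $C$. Then $\sum_i e_i^{t_l}w_i=0$ for each of $s$ new slots $t_1,\ldots,t_s$. Multiply the $l$-th equation by a cofactor, which occupies the other $s-1$ slots, and add. As in Cramer's rule, we obtain $\det(e_1,\ldots,e_s)\,w_i=0$ for each $i$. By (1), $w_i$ is torsion, and hence zero.
\end{proof}

\subsection{Classification of prime ideals}

\begin{theorem} \label{primes}
The assignment $C\mapsto\q_C$ is a bijection from $\Quot(E)$ to the set of prime ideals. More precisely, let $\q$ be prime, and let $(K,C)$ be as above. Then $\q=\q_C$, and every pair $(L,C')$ with $\q_{C'}=\q$ arises from $(K,C)$ by extension of scalars along an embedding $K\to L$.
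\end{theorem}
\begin{proof}
By Lemma \ref{independence}(2) and induction on $|S|$, the map $C^{\otimes S}\to\wh A(S)$, $c\mapsto c\cdot 1$, is injective. The composite $T\to T_C\to\wh A$ has kernel $\q$. Hence $\q=\q_C$.

Suppose that $\q_{C'}=\q$, so that $A\subseteq T_{C'}$. For a ratio $(a,h)$, the identity $a\otimes h=h\otimes a$ in $T_{C'}$ forces $a=\lambda h$ for a unique $\lambda\in L$. If $a/h=a'/h'$, then $ah'=ha'$ by \eqref{ratio}. So $a/h\mapsto\lambda$ is well defined, and it is a homomorphism $K\to L$. By \eqref{H}, $H$ maps to zero in $C'$, and we obtain a surjection $L\otimes_KC\to C'$. If $e_1,\ldots,e_s\in E$ are independent in $C$, then their determinant is nonzero in $T_{C'}$ by Lemma \ref{independence}(1), so they are independent in $C'$. The surjection is therefore bijective.
\end{proof}

The proof also shows that
\begin{equation} \label{scalar}
a=(a/h)\,h\quad\text{in } T_C
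\end{equation}
for every ratio, so that $K$ is the smallest field over which the quotient $C$ is defined. From now on, standard modules at $\q$ are formed with the pair $(K,C)$.

\subsection{An equivalence of categories}

\begin{lemma} \label{exact}
For each $d\geqslant0$, the functor $M\mapsto\wh{\Delta^dM}$ is exact on $\M_\q$.
\end{lemma}
\begin{proof}
By Lemma \ref{independence}(2), there is a natural exact sequence
\begin{equation*}
0\to C\otimes_K\wh{\Delta^dM}(S)\to\wh{\Delta^dM}(\{t\}\sqcup S)\to\wh{\Delta^{d+1}M}(S)\to0.
\end{equation*}
The claim follows by induction from Lemma \ref{localization}(1) and the snake lemma.
\end{proof}

\begin{definition}
For $d\geqslant-1$, let $\M_\q^{\leqslant d}$ be the full subcategory of modules $M$ in $\M_\q$ such that $\Delta^{d+1}M$ is torsion. The \emph{degree} of $M$ is the least such $d$.
\end{definition}

By Lemma \ref{exact}, these are Serre subcategories of $\M_\q$. They increase with $d$, and $\M_\q^{\leqslant-1}$ consists of the torsion modules. Every finitely generated module has finite degree. Put $\Gamma M=\wt M(\emptyset)$; this is a $K$-vector space.

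\begin{lemma} \label{degree zero}
(1) If $M$ lies in $\M_\q^{\leqslant0}$, then multiplication gives an isomorphism $I_0(\Gamma M)\to\wt M$.

(2) For a $K$-vector space $W$, the module $I_0(W)$ is torsion-free, and the canonical map $W\to\Gamma I_0(W)$ is a $K$-linear isomorphism.
\end{lemma}
\begin{proof}
(1) Since $\wh{\Delta M}=0$, the injections in Lemma \ref{independence}(2) are bijective. Hence $C^{\otimes S}\otimes_K\wh M(\emptyset)\cong\wh M(S)$. Now take $\Pi$-invariants.

(2) Torsion-freeness follows from $A\subseteq T_C$, and it gives injectivity. The two actions of $K$ on $\wh{I_0(W)}$ agree by \eqref{ratio} and \eqref{scalar}. Let $v/h_F$ be invariant, with $v\in W\otimes_KC^{\otimes U}$ and $h=h_F$. As in Lemma \ref{localization}, we have $h^{U'}v^U=h^Uv^{U'}$. Apply a linear form on $C^{\otimes U'}$ which takes the value $1$ on $h$. We get $v=w\otimes h$ for some $w\in W$, so $v/h_F$ is the image of $w$.
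\end{proof}

For $M$ in $\M_\q^{\leqslant d}$, define $\Phi_dM=\Gamma\Delta^dM$. This is a $\Lambda_{d,K}$-module.

\begin{theorem} \label{main theorem}
For every prime $\q$ and every $d\geqslant0$, the functors $\Phi_d$ and $I_d$ induce mutually quasi-inverse equivalences
\begin{equation*}
\M_\q^{\leqslant d}/\M_\q^{\leqslant d-1}\simeq\Lambda_{d,K}\Mod.
\end{equation*}
Moreover, for $M$ in $\M_\q^{\leqslant d}$ there is a natural homomorphism $\eta\colon M\to I_d(\Phi_dM)$ whose kernel and cokernel lie in $\M_\q^{\leqslant d-1}$.
\end{theorem}
\begin{proof}
By \eqref{derivative of standard} and Lemma \ref{degree zero}(2), $I_d$ takes values in $\M_\q^{\leqslant d}$ and $\Phi_dI_d\cong\mathrm{id}$. By Lemma \ref{exact}, $\Phi_d$ inverts each morphism whose kernel and cokernel lie in $\M_\q^{\leqslant d-1}$. So $\Phi_d$ descends to the Serre quotient, and it only remains to construct $\eta$.

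Let $N=\Phi_dM$. For $|D|=d$, the module $\Delta^DM$ lies in $\M_\q^{\leqslant 0}$. By Lemma \ref{degree zero}(1), we have maps
\begin{equation*}
M(S)\to\Delta^DM(S\setminus D)\to\wt{\Delta^DM}(S\setminus D)\cong N(D)\otimes_KC^{\otimes(S\setminus D)}
\end{equation*}
for all $D\subseteq S$ of size $d$. We take them as the components of $\eta$. They are $B^{\otimes S}$-linear and compatible with bijections. For a new slot $t$, the $D$-component of $e^tv$ is zero if $t\in D$, and it is $e^t$ times the $D$-component of $v$ otherwise. Thus $\eta$ is a homomorphism.

Under \eqref{derivative of standard}, $\Delta^d\eta$ is the canonical map $\Delta^dM\to\wt{\Delta^dM}$. By Lemma \ref{localization}, it becomes an isomorphism after localization. Lemma \ref{exact} now shows that the kernel and cokernel of $\eta$ lie in $\M_\q^{\leqslant d-1}$.
\end{proof}

\subsection{Filtrations and injective modules}
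Call a nonzero module \emph{pure of type $(\q,d)$}, where $d\geqslant0$, if it lies in $\M_\q^{\leqslant d}$ and has no nonzero submodule in $\M_\q^{\leqslant d-1}$. A pure module is torsion-free, so it determines $\q$, and hence its type. Its nonzero submodules are pure of the same type.

\begin{lemma} \label{pure}
(1) Every nonzero $\C$-module has a pure submodule.

(2) If $N\neq0$, then $I_d(N)$ is pure of type $(\q,d)$.

(3) If $M$ is pure of type $(\q,d)$, then $\eta\colon M\to I_d(\Phi_dM)$ is an essential monomorphism.
\end{lemma}
\begin{proof}
(1) Lemma \ref{associated} provides a nonzero torsion-free submodule of finite degree in some $\M_\q$. Inside it, take a nonzero submodule of least degree.

(2) A nonzero element of $I_d(N)$ has a nonzero $D$-component for some $D$. Its image in $\Delta^DI_d(N)\cong I_0(N)$ is then not torsion. So the submodule it generates has degree $d$.

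(3) The kernel of $\eta$ has degree less than $d$, so it is zero. A submodule which meets $M$ trivially embeds in the cokernel of $\eta$, so it is zero by (2).
\end{proof}

\begin{corollary} \label{filtration}
Every finitely generated $\C$-module has a finite filtration in which each factor embeds in a standard module $I_d(N)$ at some prime, with $N$ a finitely generated $\Lambda_{d,K}$-module.
\end{corollary}
\begin{proof}
Apply Lemma \ref{pure} repeatedly; the process stops by Lemma \ref{noetherian}. The image of a noetherian object in a Serre quotient is noetherian, so each $\Phi_dM$ that occurs is finitely generated.
\end{proof}

\begin{corollary} \label{injectives}
The indecomposable injective $\C$-modules are indexed by the triples consisting of a point $(K,C)$ of $\Quot(E)$, with $K$ its field of definition, an integer $d\geqslant0$, and a prime ideal of $\Lambda_{d,K}$. They are the injective hulls of the modules $I_d(N)$, with $N$ an indecomposable injective $\Lambda_{d,K}$-module.
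\end{corollary}
\begin{proof}
The algebra $\Lambda_{d,K}$ is finite over a noetherian central subalgebra. So its indecomposable injective modules correspond to its prime ideals \cite[Chapter V]{gabriel}. Recall that a nonzero module is uniform if any two nonzero submodules meet, and that this is equivalent to having an indecomposable injective hull.

The functor $\Phi_d$ is exact by Theorem \ref{main theorem}, and it kills no nonzero submodule of $I_d(N)$. Hence $I_d(N)$ is uniform if and only if $N$ is. By Lemma \ref{pure}, every indecomposable injective is the hull of some $I_d(N)$. Here $N$ is uniform, and we may replace it by its own hull. If two such standard modules have isomorphic hulls, then they have a common nonzero submodule. So they have the same type, and the two indecomposable injective $\Lambda_{d,K}$-modules have a common nonzero submodule. These are then isomorphic.
\end{proof}

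We finish with a criterion for finite length. The operators in the next proof are a determinantal version of the ``cogs'' used for permutation modules; see \cite{ybk}.

\begin{lemma} \label{intersection}
Let $(M_i)$ be a family of submodules of $M$ with each $M/M_i$ torsion-free. Let $v\in M([d]\sqcup S)$, and let $W_1,\ldots,W_d\subseteq C$ be finite-dimensional subspaces spanned by elements of $E$. Suppose that, for every $i$, the image of $v$ in $\wh{M/M_i}$ lies in
\begin{equation*}
\sum_{t\in[d]}W_t^{\,t}\cdot\wh{M/M_i}\big(([d]\setminus\{t\})\sqcup S\big).
\end{equation*}
Then the image of $v$ in $\Delta^d(M/\bigcap_iM_i)$ is torsion.
\end{lemma}
\begin{proof}
For $t\in[d]$, choose $e_1,\ldots,e_s\in E$ giving a basis of $W_t$, and choose new slots $t_1,\ldots,t_s$. Put $t_0=t$ and
\begin{equation*}
\theta_t(w)=\sum_{l=0}^s(-1)^l\det(e_1,\ldots,e_s)^{\{t_0,\ldots,t_s\}\setminus\{t_l\}}\,w^{t\to t_l},
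\end{equation*}
where $w^{t\to t_l}$ is $w$ with the slot $t$ renamed. These operators commute with each other and with $K$. Moreover $\theta_t(e_a^tw)=\det(e_a,e_1,\ldots,e_s)w=0$. So $\theta_1\cdots\theta_d(v)$ vanishes in $\wh{M/M_i}$, and therefore lies in $M_i$, for all $i$. In $\Delta^d$, only the term with all $l=0$ survives. That term is $v$ times a product of determinants, and this product is nonzero in $A$ by Lemma \ref{independence}(1).
\end{proof}

\begin{proposition} \label{finite length}
If $B_K$ is finite-dimensional, then every finitely generated module in $\M_\q$ has finite length in $\M_\q/\M_\q^{\leqslant-1}$.
\end{proposition}
\begin{proof}
We prove the descending chain condition by induction on the degree $d$ of $M$, the case $d=-1$ being trivial. Let $M_1\supseteq M_2\supseteq\cdots$ be submodules. Enlarging them by torsion, we may assume that each $M/M_i$ is torsion-free. The chain $\Phi_dM_i$ stabilizes because $\Phi_dM$ is finite-dimensional. After dropping finitely many terms, each $M_1/M_i$ has degree less than $d$. By Lemma \ref{intersection} with $W_t=C$, so does $M_1/\bigcap_iM_i$. Apply the induction hypothesis to this module.
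\end{proof}

\section{On symmetric ideals of infinite polynomial rings} \label{symmetric}

In this section $B=E$ is commutative. Put $X=\Spec B$, and let $R=\varinjlim B^{\otimes n}$, with the group $\fS$ of all permutations of the slots $1,2,\ldots$ acting on it. A polynomial ring $B$ in $r$ variables gives the ring $R$ of the introduction. A point of $\Quot(E)$ is now a closed subscheme of $X_L$, up to extension of the field $L$.

An equivariant $R$-module is \emph{smooth} if each element is fixed by the pointwise stabilizer of a finite set. The functor $M\mapsto\varinjlim M([n])$ to smooth modules is exact. Its right adjoint is given by taking invariants under these stabilizers, and the counit is an isomorphism. So it is a Serre quotient functor by \cite[Proposition III.2.5]{gabriel}. It kills the pure modules with $C=0$, and no others. Thus Corollaries \ref{filtration} and \ref{injectives} describe the smooth equivariant $R$-modules, once the empty subscheme is discarded.

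Following \cite{ns}, a proper $\fS$-stable ideal $P\subset R$ is \emph{$\fS$-prime} if the condition that $f\cdot\sigma(g)\in P$ for all $\sigma\in\fS$ implies $f\in P$ or $g\in P$. Let $Z\subseteq X_L$ be a nonempty closed subscheme, and let $x_1,\ldots,x_d\in X(L)$. Define $P(Z;x_1,\ldots,x_d)$ to be the set of $f\in R$ such that every $\sigma(f)$ restricts to zero on the scheme
\begin{equation*}
\{x_1\}\times\cdots\times\{x_d\}\times Z\times Z\times\cdots,
\end{equation*}
the products being taken over $L$. We call the first $d$ slots \emph{marked}. The scheme $Z$ may be reducible, nonreduced, and of any dimension.

\begin{theorem} \label{symmetric primes}
The $\fS$-primes of $R$ are exactly the ideals $P(Z;x_1,\ldots,x_d)$ with $x_1,\ldots,x_d\notin Z$. Two such data give the same ideal if and only if they coincide, up to the order of the points, over a common extension field.
\end{theorem}
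\begin{proof}
\emph{These ideals are prime.} Suppose that $\sigma(f)$ and $\tau(g)$ have nonzero restrictions. We may move the unmarked slots of $\tau(g)$ away from those of $\sigma(f)$. The restriction of the product is then a tensor product of nonzero vectors.

\emph{Every prime has this form.} Let $P$ be $\fS$-prime, and let $M(S)$ be the image of $B^{\otimes S}$ in $R/P$. This is a $\C$-module on which multiplication by $1\in E$ is injective. Choose a finitely generated pure submodule $M'$ of $M$, and embed it in $I_d(N)$ by Lemma \ref{pure}. The algebra $C$ is nonzero, since $1\in E$ kills no nonzero element.

Let $\p$ be maximal among the associated primes of $N$ over $B_K^{\otimes d}$. Let $N'\neq 0$ be the submodule of $N$ killed by $\bigcap_{\sigma\in\fS_d}\sigma\p$. Its associated primes are among the $\sigma\p$. The residue field $L$ of $\p$ comes with points $x_1,\ldots,x_d\in X(L)$. Put $Z=\Spec(L\otimes_KC)$ and $P'=P(Z;x_1,\ldots,x_d)$. Since $M'$ is essential in $I_d(N)$, there is a nonzero element $v$ of $M'\cap I_d(N')$, say $v\in M(S)$.

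An element $f\in P'$ kills $I_d(N')$. So it kills all translates of $v$ in $R/P$, and hence $f\in P$.

Conversely, let $f\in P$. Write a nonzero component of $v$ as $\sum_i n_i\otimes c_i$, with $0\neq n_i\in N'(D)$ and linearly independent $c_i\in C^{\otimes(S\setminus D)}$. Let $f'$ be any translate of $f$ supported on $D\sqcup U$, where $U\cap S=\emptyset$. Write its image in $B_K^{\otimes D}\otimes_KC^{\otimes U}$ as $\sum_l f_l\otimes g_l$, with the $g_l$ linearly independent. From $f'v=0$ we get $f_ln_1=0$ for all $l$. The annihilator of $n_1$ lies in the image of $\p$ under some bijection $[d]\to D$, which does not depend on $f'$. Regard $D$ as the set of marked slots by means of this bijection. Then every $f'$ restricts to zero, so $f\in P'$.

Thus $P=P'$. A marked point which lies in $Z$ can be omitted without changing $P'$.

\emph{Uniqueness.} Suppose that $P$ is given by two data, each having fewer than $m$ marked points. Consider one of them. A product of $m$ copies of $f\in B^{\otimes n}$, in disjoint slots, lies in $P$ if and only if $f$ vanishes on $Z^n$: in any placement, one of the copies avoids the marked slots. So $P$ determines $\q_Z$. By Theorem \ref{primes}, both subschemes come from the same pair $(K,C)$, with $C=B_K/H$.

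For $G\in H^{\otimes e}\subseteq B_K^{\otimes e}$, write $G=\sum_l(a_l/h)G_l$ with $G_l\in B^{\otimes e}$, and lift the $a_l$ to $B^{\otimes n}$. Choose disjoint copies $U_1,\ldots,U_m$ of $[n]$ away from $[e]$, and put
\begin{equation*}
G^\sharp=\prod_{j=1}^m\Big(\sum_l a_l^{U_j}G_l\Big)\in R.
\end{equation*}
In any placement, some $U_j$ avoids the marked slots. By \eqref{scalar}, the corresponding factor restricts to $h^{U_j}G$. This vanishes unless all $e$ slots of $G$ are marked. Hence $G^\sharp\in P$ whenever $e>d$. For $e=d$, we see that $G^\sharp\in P$ if and only if $G$ vanishes at all permutations of $(x_1,\ldots,x_d)$.

Since $x_i\notin Z$, the prime $\p\subset B_K^{\otimes d}$ of the point $(x_1,\ldots,x_d)$ does not contain the ideal $H^{\otimes d}$. It follows that $P$ determines $d$, and also the ideal $H^{\otimes d}\cap\bigcap_\sigma\sigma\p$. The $\sigma\p$ are the minimal primes over this ideal which do not contain $H^{\otimes d}$. So $P$ determines $\p$ up to $\fS_d$, as required.
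\end{proof}

\section{On a problem of Ganapathy} \label{gl}

From now on, $\Bbbk$ is an infinite field of characteristic $p>0$, and $Y$ is a vector space of dimension $r\geqslant1$. A \emph{polynomial functor} is a direct sum of homogeneous polynomial functors on finite-dimensional vector spaces; its values may be infinite-dimensional. We consider the algebra
\begin{equation*}
\A(V)=\Sym(V\otimes Y)
\end{equation*}
and its modules in the category of polynomial functors. Evaluation on $\Bbbk^\infty$ turns these into the $\GL$-equivariant modules of \cite{ss2,ga2}. A proper ideal of $\A$ is \emph{$\GL$-prime} if, whenever it contains a product of two ideals, it contains one of them. The following problem is raised in \cite{ga3}.

\smallskip
{\bf Problem:} Determine the $\GL$-primes of $\A$.

\subsection{The spectrum}
Take $B=E=\Sym Y$, so that $T(S)=\A(\Bbbk^S)$. An $\A$-module $M$ gives the $\C$-module $S\mapsto M(\Bbbk^S)$. This preserves finite generation, since a weight vector in a polynomial functor of degree $n$ involves at most $n$ slots.

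Let $f\in\A(V)$ and $g\in\A(V')$. The ideal generated by $fg\in\A(V\oplus V')$ is the product of the ideals generated by $f$ and $g$, because linear maps out of $V$ and $V'$ combine to a map out of $V\oplus V'$. Hence an ideal of $\A$ is $\GL$-prime if and only if it is prime as an ideal of $T$. Likewise, $\ann(v)$ is an ideal of $\A$, and it kills the $\A$-submodule generated by $v$. So Lemma \ref{associated} holds for $\A$-modules.

For a sequence $\mathbf n=(n_0\leqslant n_1\leqslant\cdots)$ in $\{0,\ldots,r\}$, let $\mathrm{Fl}_{\mathbf n}$ be the variety of flags $Y_0\subseteq Y_1\subseteq\cdots\subseteq Y$ with $\dim Y_i=n_i$.

\begin{theorem} \label{gl primes}
The $\GL$-primes of $\A$ are in bijection with the points, closed or not, of $\bigsqcup_{\mathbf n}\mathrm{Fl}_{\mathbf n}$. A flag $(Y_i)$ defined over a field $L$ corresponds to the kernel of
\begin{equation*}
\A(V)\longrightarrow\Sym_L(V\otimes Y_L)\big/\big((v\otimes y)^{p^i}: v\in V,\ y\in Y_i,\ i\geqslant0\big).
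\end{equation*}
\end{theorem}
\begin{proof}
The displayed kernel is an ideal of $\A$. It equals $\q_{C'}$ for the quotient $C'$ of $\Sym Y_L$ by the elements $y^{p^i}$, $y\in Y_i$. So it is $\GL$-prime. The quotient $C'$ determines the flag, and therefore the assignment is injective by Theorem \ref{primes}.

Let $\q$ be $\GL$-prime, with $C=\Sym Y_K/H$. In the relation on the right of \eqref{H}, apply a scalar to the last slot. This shows that $H$ is homogeneous. Next apply the diagonal map $\Bbbk\to\Bbbk^2$ to the last slot. By \eqref{scalar}, the comultiplication of $\Sym Y_K$ sends $H$ to zero in $C\otimes C$. Since $\q$ is proper, $1\notin H$. Thus $H$ is a homogeneous Hopf ideal.

The rest is the standard description of such ideals. Let $L$ be an algebraic closure of $K$, and put $Y_i=\{y\in Y_L:y^{p^i}\in H_L\}$. These subspaces form a flag. Choose an adapted basis $y_1,\ldots,y_r$. Let $q_a=p^i$ for the least $i$ with $y_a\in Y_i$, and let $q_a=\infty$ if there is no such $i$. Then $L\otimes_KC$ is a quotient of
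\begin{equation*}
C'=L[y_1,\ldots,y_r]/(y_1^{q_1},\ldots,y_r^{q_r}),
\end{equation*}
where we omit the relations with $q_a=\infty$. If the image of $H_L$ in $C'$ is nonzero, then a nonzero homogeneous element of least degree in it is primitive. The primitive elements of $C'$ are spanned by the $y_a^{p^i}$, so this element equals $y^{p^i}$ for some $y\in Y_L$. But then $y\in Y_i$, and $y^{p^i}=0$ in $C'$, a contradiction. Hence $L\otimes_KC=C'$.
\end{proof}

We call the multiset $\{q_1,\ldots,q_r\}$ the \emph{type} of $\q$. The Hilbert series of $C$ is $\prod_a(1-z^{q_a})/(1-z)$, where $z^\infty=0$, and it determines the type.

\subsection{The layers}
Fix a $\GL$-prime $\q$, and let $\cN_\q$ be the category of $\A/\q$-modules. Let $C(V)$ be the quotient of $\A(V)_K$ with $C(\Bbbk^S)=C^{\otimes S}$; it is functorial in $V$ because $H$ is a homogeneous Hopf ideal. Denote the augmentation ideal of $\A(V)$ by $\m_V$.

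For $M$ in $\cN_\q$, put $\wh M(V)=\varinjlim_FM(\Bbbk^{U_F}\oplus V)$. This is a polynomial functor of $V$ extending the construction of Section \ref{main result}, and the actions of $K$ and $\Pi$ are natural in $V$. Moreover $\wh M(V)$ is a $C(V)$-module: the ideal $H$ acts by zero in a new slot, and that slot can be mapped to any vector of $V$.

Let $\partial_eM(V',V)$ be the part of $M(V'\oplus V)/\m_{V'}M(V'\oplus V)$ of degree $e$ in $V'$. For fixed $V'$, this is a module in $\cN_\q$.

\begin{lemma} \label{free}
The graded $C(V')$-module $\wh M(V'\oplus V)$ is free. Consequently, the functor $M\mapsto\wh{\partial_eM(V',-)}$ is exact.
\end{lemma}
\begin{proof}
Replacing $M$ by $M(-\oplus V)$, we may assume $V=0$. Let $Q=\bigoplus_e\partial_eM(V',-)$. Choose homogeneous elements $n_i\in\wh M(V')$ lifting a $K$-basis of $\wh Q(0)=\wh M(V')/\m_{V'}\wh M(V')$. They generate $\wh M(V')$ by the graded Nakayama lemma.

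Suppose that $\sum_ic_in_i=0$ with the $c_i\in C(V')$ not all zero. Let $e$ be the largest degree of an $n_i$ with $c_i\neq0$. Let $V''$ be a second copy of $V'$. Apply the diagonal map $V'\to V'\oplus V''$ to the relation, and reduce modulo $\m_{V'}$. Then $c_i$ becomes its copy $c_i''\in C(V'')$, and $n_i$ becomes $n_i$ plus terms of smaller degree in $V'$. In degree $e$ we obtain
\begin{equation*}
\sum_{\deg n_i=e}c_i''n_i=0\quad\text{in }\wh Q(V'').
\end{equation*}
This is impossible, since $C(V'')\otimes_K\wh Q(0)\to\wh Q(V'')$ is injective by Lemma \ref{independence}(2). So the $n_i$ form a basis. Finally, a short exact sequence of free modules remains exact after reduction modulo $\m_{V'}$.
\end{proof}

For $d\geqslant-1$, let $\cN_\q^{\leqslant d}$ consist of the modules such that $\partial_eM(V',-)$ is torsion for all $e>d$ and all $V'$. By Lemma \ref{free} this is a Serre subcategory. For $d=-1$ it consists of the torsion modules. Every finitely generated module lies in some $\cN_\q^{\leqslant d}$, since it is a quotient of $\A\otimes W$ with $W$ of bounded degree. Let $\cP_d(K)$ be the category of homogeneous polynomial functors of degree $d$ over $K$.

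\begin{theorem} \label{gl layers}
For each $d\geqslant0$, the functor $W\mapsto W\otimes_KC(-)$ induces an equivalence
\begin{equation*}
\cP_d(K)\xrightarrow{\quad\sim\quad}\cN_\q^{\leqslant d}/\cN_\q^{\leqslant d-1}.
\end{equation*}
Every finitely generated $\A$-module has a finite filtration whose factors embed in modules of the form $W\otimes_KC(-)$, for various $\q$ and $d$. The indecomposable injective $\A$-modules are indexed by the pairs consisting of a $\GL$-prime and a partition.
\end{theorem}
\begin{proof}
Let $M$ lie in $\cN_\q^{\leqslant d}$, and put $Q=\partial_dM(V',-)$. For $e>0$, the module $\partial_eQ(V'',-)$ is a direct summand of $\partial_{d+e}M(V'\oplus V'',-)$, so it is torsion. Hence $\wh Q(V)=C(V)\cdot\wh Q(0)$, and $Q$ lies in $\M_\q^{\leqslant0}$. Put $W(V')=\Gamma Q$. Then $W$ is an object of $\cP_d(K)$, which we denote by $\Psi_dM$. Lemma \ref{degree zero}(1) gives maps
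\begin{equation*}
\mu\colon M(V'\oplus V)\to\partial_dM(V',V)\to W(V')\otimes_KC(V),
\end{equation*}
natural in $V'$ and $V$. By Lemma \ref{localization}(2), the second arrow has torsion kernel and cokernel.

For any $W$ in $\cP_d(K)$, we have $\partial_d(W\otimes_KC)(V',V)=W(V')\otimes_KC(V)$, and $\partial_e(W\otimes_KC)=0$ for $e>d$. So $\Psi_d(W\otimes_KC)\cong W$ by Lemma \ref{degree zero}(2). By Lemma \ref{free}, $\Psi_d$ descends to the Serre quotient.

Define $\eta\colon M(V)\to W(V)\otimes_KC(V)$, with $W=\Psi_dM$, as the map induced by the diagonal $\delta\colon V\to V\oplus V$, followed by $\mu$. It is $\A$-linear, since $\delta(f)\equiv1\otimes f$ modulo the augmentation ideal of the first summand. Let $\pi'$ and $\pi$ be the projections of $V'\oplus V$. The quotient map $(W\otimes_KC)(V'\oplus V)\to\partial_d(W\otimes_KC)(V',V)$ is $W(\pi')\otimes C(\pi)$, and $(\pi'\oplus\pi)\circ\delta$ is the identity of $V'\oplus V$. By the naturality of $\mu$, the map $\partial_d\eta$ is therefore the second arrow above. Lemma \ref{free} shows that the kernel and cokernel of $\eta$ lie in $\cN_\q^{\leqslant d-1}$. This proves the equivalence.

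If $v$ is a nonzero element of $W(V)\otimes_KC(V)$, then the image of $\delta(v)$ in $\partial_d(W\otimes_KC)(V,V)$ is $v$, which is not torsion. So $W\otimes_KC$ has no nonzero submodule in $\cN_\q^{\leqslant d-1}$. The proofs of Lemma \ref{pure} and Corollaries \ref{filtration} and \ref{injectives} now apply without change. The indecomposable injectives of $\cP_d(K)$, which is the module category of a Schur algebra, are indexed by the partitions of $d$.
\end{proof}

\subsection{Krull dimension}

\begin{proposition} \label{gl finite length}
Every finitely generated module in $\cN_\q$ has finite length modulo torsion.
\end{proposition}
\begin{proof}
We repeat the proof of Proposition \ref{finite length}, with $\A$-submodules, using the degree $d$ and the functor $\Phi_d$ of the underlying $\C$-modules. Two steps need a new justification.

The first is the use of Lemma \ref{intersection}. It suffices to consider a weight vector $v$, say of weight $j_t$ in the slot $t$. If $v$ vanishes in $\wh{\Delta^d(M_1/M_i)}$, then comparing weights shows that the hypothesis of the lemma holds with $W_t=C_{j_t}$, the part of $C$ of degree $j_t$.

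The second is the stabilization of the chain $\Phi_dM_i$. Let $N=M/M_i$. By the proof of Lemma \ref{free}, $\wh N(\Bbbk^d)$ has a $C^{\otimes d}$-basis of weight vectors. To form $\wh{\Delta^dN}(\emptyset)$, we divide by the submodule generated by those basis vectors which have weight zero in some slot. So $\wh{\Delta^dN}(\emptyset)$ is free over $C^{\otimes d}$. By Lemmas \ref{localization} and \ref{degree zero}, it is isomorphic to $\wh{T_C}(\emptyset)\otimes_K\Phi_dN$. Hence $\Phi_dN$ is projective over $C^{\otimes d}$. Thus the $\Phi_dM_i$ are direct summands of the noetherian $C^{\otimes d}$-module $\Phi_dM$. A descending chain of direct summands in a noetherian module stabilizes.
\end{proof}

Recall the definition of the Krull dimension of a noetherian object. One puts $\Kdim0=-1$, and $\Kdim M\leqslant\alpha$ if in every descending chain of subobjects all but finitely many factors have Krull dimension less than $\alpha$. The dimension of an extension is the maximum of the dimensions of its two terms.

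\begin{theorem} \label{gl dimension}
One has $\Kdim\A=\omega r$, and $\Kdim M\leqslant\omega r$ for every finitely generated $\A$-module $M$.
\end{theorem}
\begin{proof}
For a $\GL$-prime $\q$, define an ordinal by $\rho(\q)=\sup\{\rho(\q')+1:\q'\supsetneq\q\}$, where $\q'$ runs over $\GL$-primes. By Lemma \ref{associated}, a finitely generated torsion module in $\cN_\q$ has a finite filtration whose factors are killed by primes strictly containing $\q$. So Proposition \ref{gl finite length} and induction give $\Kdim M\leqslant\rho(\q)$ for finitely generated $M$ in $\cN_\q$. For the upper bound, it suffices to prove $\rho(0)\leqslant\omega r$.

Let $\q\subseteq\q'$, with quotients $C$ and $C'$. Elements of $\Sym^nY$ which are independent in $C'$ have determinant outside $\q'$, so they are independent in $C$. Hence $\dim C'_n\leqslant\dim C_n$ for all $n$.

Suppose that $\q$ and $\q'$ have the same type, and let $m$ be an upper bound for the finite $q_a$. The quotients $C_n$ of $\Sym^nY_K$, for $n\leqslant m$, define a point of a product of Grassmannians, and this point determines $\q$. A multihomogeneous polynomial in the Pl\"ucker coordinates can be lifted to a linear combination $f\in T$ of products of determinants. The image of $f$ in $T_C$ is the value of the polynomial times a nonzero tensor. So the polynomial vanishes at the point of $\q$ if and only if $f\in\q$, and likewise for $\q'$. Thus the point of $\q'$ is a specialization of the point of $\q$. It follows that chains of primes of a given type have bounded length.

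Let $s(\q)$ be the number of infinite $q_a$, and let $e(\q)$ be the product of the finite ones. The Hilbert series of $C$ is asymptotic to $e(\q)/(1-z)^{s(\q)}$ as $z\to1$. So the pair $(s,e)$ decreases weakly, in the lexicographic order, as the prime grows. Only finitely many types have given $s$ and bounded $e$. Hence the ascending chains starting at $\q$ on which $s$ is constant have bounded length. By induction on $s$, we get $\rho(\q)<\omega(s(\q)+1)$. The only prime with $s=r$ is $0$, so $\rho(0)\leqslant\omega r$.

For the lower bound, fix a basis $y_1,\ldots,y_r$ of $Y$. Let $\A_{s,i}$ be the quotient of $\A$ by the elements $(v\otimes y_{s+1})^{p^i}$ and $v\otimes y_a$, $a>s+1$, for $0\leqslant s<r$ and $i\geqslant0$. Put $\A_{r,0}=\A$. We claim that
\begin{equation*}
\Kdim(\A_{s,i}\otimes W)\geqslant\omega s+i
\end{equation*}
for every nonzero polynomial functor $W$ of finite length. This is clear for $s=i=0$. Let $\mathfrak a$ be the kernel of $\A_{s,i+1}\to\A_{s,i}$. Then $\mathfrak a^n/\mathfrak a^{n+1}\cong\A_{s,i}\otimes W_n$, where $W_n$ is the $i$-th Frobenius twist of the $n$-th symmetric power modulo $p$-th powers. Each $W_n$ is a nonzero functor. So the chain $\mathfrak a^n\otimes W$ gives the step from $(s,i)$ to $(s,i+1)$. Finally, $\A_{s+1,0}$ maps onto $\A_{s,i}$ for all $i$, which gives the step to $(s+1,0)$. Taking $(s,i)=(r,0)$ and $W=\Bbbk$, we obtain $\Kdim\A\geqslant\omega r$.
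\end{proof}

\end{document}
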